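\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\mE}{m_\text{E}}
\newcommand{\fp}{\text{fp}\!\int}
\newcommand{\dd}{\text{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}
\title{The weak rate behind the bulk viscosity of dense quark matter,\\ complete through order $\alpha_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bulk viscosity of unpaired quark matter, which damps density oscillations in neutron stars with quark cores, is controlled by the rate at which the weak interaction converts $d$ quarks into $s$ quarks. This rate was known only at tree level for three decades, until a correction of order $\alpha_s$ was recently obtained from two-loop charged-current correlators.

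We show that the leading QCD correction is in fact of order $\alpha_s^{1/2}$. It arises because the Fermi sea of $u$ quarks mixes $d$ with $s$ and induces a flavor-changing gluon vertex, two effects absent from earlier calculations. We evaluate these contributions analytically through order $\alpha_s$, treating the strange quark mass as being of the order of the Debye mass. Together with the known correction, they complete the low-temperature rate to this order. They also modify its $T^2$ law by terms that behave as $T^{5/3}$, $T^{7/3}$ and $T^3$ above a small crossover temperature. At a baryon chemical potential of 2.6~GeV, the new terms amount to 10--20\% of the tree-level rate.
\end{abstract}

\section{Introduction}

It has been understood since the 1980s that quark matter (QM) damps density oscillations very efficiently \cite{WangLu,Sawyer,Madsen92}. Compression drives the $d$ and $s$ quarks out of chemical equilibrium, and energy is dissipated when the weak interaction restores it. The detection of gravitational waves from a neutron-star (NS) merger has renewed interest in this mechanism, since the bulk viscosity $\zeta$ may affect the motion of the remnant \cite{Alford18}.

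The first-principles input available for such studies is reviewed in \cite{Vuorinen}. For unpaired, neutrino-transparent QM oscillating at angular frequency $\Omega$, one has \cite{CruzRojas}
\begin{equation}
\zeta=\frac{\lambda_1A_1^2}{\Omega^2+(\lambda_1C_1)^2}\,,\qquad
\frac{\dd n_d}{\dd t}=-\frac{\dd n_s}{\dd t}=\lambda_1(\mu_s-\mu_d)\,, \label{zeta}
\end{equation}
where $A_1$ and $C_1$ are built from densities and susceptibilities. The thermodynamic side of the problem is well developed, and the pressure of cold massless QM has just been completed at four loops \cite{fourloop}. The loop corrections to the rate $\lambda_1$, on the other hand, were left open in \cite{Vuorinen,CruzRojas}.

The tree-level rate is due to Heiselberg and Madsen \cite{Heiselberg92,Madsen93}, and a non-Fermi-liquid enhancement of it was proposed in \cite{Schwenzer}. The state of the art is the recent work of Heikinheimo, Lempi\"ainen, Paatelainen, Ruosteoja and Tuominen \cite{HLPRT}. These authors write the rate as a convolution of two charged-current correlators and evaluate the correlators to two loops. They find no non-Fermi-liquid enhancement at order $\alpha_s$, and obtain a correction of 30--40\%.

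In the present paper, we compute the contributions that cannot be written as such a convolution. In them, the two $u$-quark fields of a weak vertex close into a loop. The loop feels the Fermi sea, and as a result any quark in the medium can turn a $d$ into an $s$ by gluon exchange. Forward scattering enhances this process so much that it gives the leading QCD correction,
\begin{equation}
\frac{\lambda_1}{\lambda_0}=1-\frac{5\pi}{162}\,\frac{\mE}{\mu}\bigg(1-\frac{\mE^2}{32m_s^2}\bigg)+O(\alpha_s\ln\alpha_s)\,,\qquad \mE^2=\frac{6\alpha_s}{\pi}\mu^2\,,
\end{equation}
where $\lambda_0$ is the massless tree-level rate. Our main result, eqs.~(\ref{main})--(\ref{DM}), extends this expression through order $\alpha_s$.

The physical ingredients are familiar from other settings. Penguin diagrams are a standard part of kaon physics \cite{SVZ,BBL}. Forward weak scattering generates a matter potential for neutrinos \cite{Wolfenstein}, and mixing combined with collisions converts one flavor into another \cite{DW}. An electron background induces radiative neutrino transitions and transition magnetic moments \cite{DNP,Kikuchi}, and Coulomb scattering flips the helicity of a massive fermion in a degenerate plasma \cite{GKR}. To our knowledge, the analogous effects have not been included in the flavor equilibration of QM.

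The rest of the paper is divided as follows:
\begin{enumerate}
\setcounter{enumi}{1}
\item Basics of flavor equilibration in dense QM
\item The flavor-changing gluon vertex in a quark medium
\item Soft gluon exchange
\item The remaining contributions at order $\alpha_s$
\item The rate and the bulk viscosity
\item Outlook
\end{enumerate}

We work in real time with a mostly-minus metric and consider the unpaired phase with three colors and three flavors. The $u$ and $d$ quarks are massless, electromagnetism is neglected, and the common chemical potential $\mu$ of the $d$ and $s$ quarks lies below the charm mass $m_c$. As in the mass expansion of the pressure \cite{GordaSappi}, we count $m_s$ as a soft scale:
\begin{equation}
m_s\sim\mE\sim g\mu\,,\qquad \delta\equiv\frac{m_s^2}{2\mu}\sim g^2\mu\,,\qquad \mu-\mu_u=O(g^2\mu)\,,\qquad T=O(g^4\mu)\,. \label{counting}
\end{equation}
To leading order, $\delta$ is the difference between the $d$ and $s$ Fermi momenta. The last condition includes all lower temperatures at which the matter remains unpaired. Logarithms of $g$, $T/\mu$ and $M_W/\mu$ are not counted as large.

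\section{Basics of flavor equilibration in dense QM}

After a Fierz transformation, the strangeness-changing Hamiltonian density reads
\begin{equation}
\mathcal{H}=G\Big[c_S\,(\bar s_L\gamma^\mu d_L)(\bar u_L\gamma_\mu u_L)+2c_O\,(\bar s_L\gamma^\mu T^ad_L)(\bar u_L\gamma_\mu T^au_L)-(u\to c)\Big]+\text{h.c.}, \label{H}
\end{equation}
with $G=2\sqrt2\,G_F|V_{ud}V_{us}|$. We have dropped terms proportional to the small product $V_{td}V_{ts}^*$. The exchange of a $W$ boson gives $c_S=1/3$ and $c_O=1$, but we keep both coefficients general until sec.~6.

\textbf{Phase space:} By detailed balance, $\lambda_1$ equals $1/T$ times the equilibrium rate of $d\to s$ transitions per unit volume. Consider the process
\begin{equation}
d(\bp_1)+X(\bp_2)\to s(\bp_3)+X(\bp_4)\,,
\end{equation}
where $X$ is one of the six combinations of flavor and helicity. Let $\bq=\bp_3-\bp_1$, let $\omega$ be the energy given to the $d$ quark, and let $\varphi$ be the angle between $\bp_1$ and $\bp_2$ in the plane orthogonal to $\bq$. The $d\to s$ line supplies the factor
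\begin{equation}
\int\!\frac{\dd^3p_1}{(2\pi)^3}\,\delta(\omega-E_3+E_1)\,n_F(E_1)\big[1-n_F(E_3)\big]=\frac{\mu^2\omega\,[1+n_B(\omega)]}{4\pi^2q}\,,
\end{equation}
and the $X$ line supplies the same factor with $\omega\to-\omega$. We multiply their product by $2\pi|M|^2$, where $M$ is the amplitude for unit-normalized spinors, and integrate with the measure $\dd\omega\,\dd^3q/(2\pi)^3$. This gives
\begin{equation}
\lambda_1=\lambda_0\,\frac{5I}{192\mu}\,,\qquad
\lambda_0\equiv\frac{8G^2\mu^5T^2}{5\pi^3}\,,\qquad
I\equiv\frac{1}{G^2}\int_\delta^{2\mu}\!\dd q\,\Big\langle\sum|M|^2\Big\rangle\,. \label{master}
\end{equation}
The sum runs over colors, $X$ and the helicity of the $s$ quark. The brackets denote a uniform average over $\varphi$ and an average over $\omega$ with the even weight $3\omega^2n_B(1+n_B)/(2\pi^2T^3)$. The exact lower limit is $|\delta-\omega|$, which equals $\delta$ up to a relative correction of order $g^2$. For the color sums we need
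\begin{equation}
\sum|1\otimes1|^2=9\,,\qquad \sum|T^a\otimes T^a|^2=2\,,\qquad \text{tr}\,T^aT^bT^aT^b=-\frac23\,. \label{color}
\end{equation}

\textbf{Tree level:} Only $X=u_L$ contributes, with the amplitude
\begin{equation}
M_0=G\,\big(c_S\,1\otimes1+2c_O\,T^a\otimes T^a\big)\,S^\mu U_\mu\,,\qquad
S^\mu=a\,\chi_3^\dagger\bar\sigma^\mu\chi_1\,,\quad U^\mu=\chi_4^\dagger\bar\sigma^\mu\chi_2\,. \label{M0}
\end{equation}
Here $\bar\sigma^\mu=(1,-\bs)$, the $\chi_i$ are two-component helicity spinors, and $a$ is the amplitude of the left-chiral component of the $s$ quark.

For four massless left-handed quarks on the Fermi surface, we define $z\equiv q/(2\mu)$ and the unit vectors $\bn_1\parallel\bp_1+\bp_3$ and $\bn_2\parallel\bp_2+\bp_4$. With a suitable choice of phases,
\begin{equation}
S^0=U^0=\sqrt{1-z^2}\,,\qquad \mathbf S=\bn_1+iz\,\hat\bq\times\bn_1\,,\qquad \mathbf U=\bn_2-iz\,\hat\bq\times\bn_2\,.
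\end{equation}
Decomposing $\mathbf U$ into circular polarizations $\mathbf e_\eta$, defined by $i\hat\bq\times\mathbf e_\eta=-\eta\,\mathbf e_\eta$, we find
\begin{equation}
S^\mu U_\mu=(1-z^2)-\frac12\sum_{\eta=\pm}(1+\eta z)^2e^{i\eta\varphi}\,. \label{channels}
\end{equation}
The three terms are orthogonal under the average over $\varphi$, so that $\langle|S^\mu U_\mu|^2\rangle=(3+2z^2+3z^4)/2$. Integration gives $I=192\mu/5$ and hence $\lambda_1=\lambda_0$, in agreement with \cite{Madsen93}.

The dependence of the tree-level rate on $m_s$ and $\mu_u$ is most easily obtained by integrating over the total momentum $P$ instead of $q$:
\begin{equation}
\lambda_\text{tree}=\frac{3G^2T^2}{32\pi^3}\int_{P_-}^{p_s+\mu_u}\!\dd P\;\hat s\,(\hat s-m_s^2)\,,\qquad \hat s=(\mu+\mu_u)^2-P^2\,, \label{tree}
\end{equation}
where $p_s^2=\mu^2-m_s^2$ and $P_-=\max(|\mu-\mu_u|,|p_s-\mu_u|)$. In all other terms we may set $\mu_u=\mu$.

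\textbf{Two classes of corrections:} The fields $u$ and $\bar u$ in eq.~(\ref{H}) either connect to the external quarks (class I) or close into a loop (class II).

At order $\alpha_s$, a gluon exchanged between the two charged currents does not contribute to class I, because it changes them into color octets. What remains is the correction to each current separately. This is the quantity computed in \cite{HLPRT}. For massless quarks and $T\ll\mE\ll\mu$, it adds $\lambda_0\Delta_\text{I}$ to the rate, where
\begin{align}
\Delta_\text{I}&=\frac{4\alpha_s}{3\pi}\bigg[\Big(8\ln2-\frac{541}{60}\Big)\ln\frac{\mE}{\mu}-\frac{36137}{3600}-\frac{15\pi^2}{128}+\frac{619}{24}\ln2-12\ln^22+1.37064\bigg]\nonumber\\
&\simeq\alpha_s\,(0.4943-0.7366\ln\alpha_s)\,. \label{DI}
\end{align}
We take this result over without rederiving it. The next three sections deal with class II.

\section{The flavor-changing gluon vertex in a quark medium}

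The closed loop generates a $d\to s$ gluon vertex in two ways. With no gluon attached, it mixes the two flavors, after which the gluon couples to the open quark line. With the gluon attached to the loop itself, it forms a penguin diagram.

\textbf{Flavor mixing:} The density of left-handed $u$ quarks turns the singlet operator in eq.~(\ref{H}) into a potential $V(s_L^\dagger d_L+d_L^\dagger s_L)$, where
\begin{equation}
V=G\,c_S\,\frac{\mu^3}{2\pi^2}\,,\qquad\text{so that}\qquad g^2V=\frac13\,G\,c_S\,\mE^2\,\mu\,. \label{V}
\end{equation}
In the basis $(d_L,s_L,s_R)$, the one-particle Hamiltonian in a gluon field is
\begin{equation}
h=gA^0+\begin{pmatrix}-\ell&V&0\\ V&-\ell&m_s\\ 0&m_s&\ell\end{pmatrix},\qquad \ell=\bs\cdot(\bp-g\mathbf A)\,.
\end{equation}
At $A^\mu=0$, the $d$-like state has $\ell=-p_1$ and $E_1=p_1$. The $s$-like states have $\ell=\ell_3=\pm p_3$ and $E_3^2=p_3^2+m_s^2$. To first order in $V$, the eigenvectors are
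\begin{equation}
w_d=\Big(1,\,-\frac{2p_1V}{m_s^2},\,-\frac{V}{m_s}\Big)\,,\qquad
w_s=a\,\Big(\frac{V}{E_3+\ell_3},\,1,\,\frac{m_s}{E_3-\ell_3}\Big)\,,\qquad a^2=\frac{E_3-\ell_3}{2E_3}\,.
\end{equation}
The mixing angle $V/\delta$ is tiny, and the splitting $\delta$ is much larger than the collisional width of a quark, which is of order $\alpha_sT$. These states are therefore the ones to which the golden rule applies.

We write the transition matrix element as $gT^a(j^0A^{0a}-\mathbf j\cdot\mathbf A^a)$. The charge $j^0$ involves $w_s^Tw_d$, while the current $\mathbf j$ involves $w_s^T\,\text{diag}(-1,-1,1)\,w_d$. Evaluating these products, we obtain
\begin{equation}
j^0=-\frac{2aV}{m_s^2}\,(p_1+\ell_3)\,\chi_3^\dagger\chi_1\,,\qquad
\mathbf j=-\frac{2aV}{m_s^2}\,\omega\,\chi_3^\dagger\bs\chi_1\,. \label{jmix}
\end{equation}
This current is conserved, because $\chi_3^\dagger\,\bq\cdot\bs\,\chi_1=(\ell_3+p_1)\chi_3^\dagger\chi_1$.

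Two limits of eq.~(\ref{jmix}) will be needed. In the static limit $\omega=0$, we have $p_1+\ell_3=m_s^2/(2\mu a^2)$, and so
\begin{equation}
j^0=-\frac{V}{\mu a}\,\chi_3^\dagger\chi_1\,,\qquad \mathbf j=0\,. \label{jstatic}
\end{equation}
For an $s$ quark of negative helicity, $a\approx1$. For positive helicity, $a\approx m_s/(2\mu)$, so that helicity-flipping transitions are \emph{enhanced} by a factor $1/m_s$. The second limit is that of $q\ll\mu$ with no helicity flip. Denoting the velocity of the $d$ quark by $\bv$, we then have
\begin{equation}
j^0=\frac{V}{\mu\delta}\,(\omega-\delta)\,,\qquad \mathbf j=\frac{V}{\mu\delta}\,\omega\,\bv\,. \label{jsoft}
\end{equation}

\textbf{The penguin loop:} A gluon field induces a left-handed color current $J^{a\mu}$, which couples to $\bar s_L\gamma_\mu T^ad_L$ through the octet operator. We define the response functions by
\begin{equation}
J^{a0}=-\frac g2\,\Pi_0\,A^{a0}\,,\qquad \mathbf J^a=\frac g2\,\Pi_\eta\,\mathbf A^a\quad\text{for}\quad \mathbf A^a\propto\mathbf e_\eta\,e^{i\bq\cdot\mathbf x}\,.
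\end{equation}
Static functions of this type are well known \cite{KT,BSS}, but we derive them here to fix the signs.

In second-order perturbation theory, a filled state of momentum $\bp$ can make a transition to either branch of the spectrum at $\bp+\bq$. Summing over the two branches gives the operator $[p-\bs\cdot(\bp+\bq)]/(q^2+2\bp\cdot\bq)$. We insert it between the vertices $1$ or $\bs\cdot\mathbf e_\eta$ and take the trace with $(1-\bs\cdot\hat\bp)/2$. With $x=\hat\bp\cdot\hat\bq$ and a principal value understood, the static matter parts become
\begin{equation}
\Pi^\text{mat}_{0,\eta}=2\int_{p<\mu}\frac{\dd^3p}{(2\pi)^3}\,\frac{N_{0,\eta}}{q^2+2pqx}\,,\qquad
N_0=2p+qx\,,\quad N_\eta=p(1-x^2)-qx+\eta q\,.
\end{equation}
The angular integrals produce $l(p)\equiv\ln|(2p+q)/(2p-q)|$:
\begin{align}
\Pi_0^\text{mat}&=\frac1{\pi^2}\int_0^\mu\!\dd p\,\Big[\frac p2+\frac{4p^2-q^2}{8q}\,l\Big]\,,\nonumber\\
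\Pi_\eta^\text{mat}&=\frac1{\pi^2}\int_0^\mu\!\dd p\,\Big[-\frac p4+\frac{4p^2+q^2}{16q}\,l+\eta\,\frac p4\,l\Big]\,.
\end{align}
With $L\equiv\ln\frac{1+z}{1-z}$ and $K\equiv\ln\frac{1-z^2}{z^2}$, the integrals of $l$, $p\,l$ and $p^2l$ equal $\mu(L+zK)$, $\mu^2[z+(1-z^2)L/2]$ and $\mu^3(L+z+z^3K)/3$, respectively.

The vacuum part is one half of the usual vacuum polarization. It is finite and scheme independent in the difference of the $u$ and $c$ loops:
\begin{align}
\Pi_0^\text{vac}=-\Pi_\eta^\text{vac}&=\frac{q^2}{24\pi^2}\Big[\ln\frac{m_c^2}{q^2}+\frac53+h_c(z)\Big]\,,\nonumber\\
h_c(z)&\equiv6\int_0^1\!\dd y\,y(1-y)\ln\Big[1+y(1-y)\frac{4\mu^2z^2}{m_c^2}\Big]\,.
\end{align}
The logarithms of $z$ cancel in the sum of the two parts. Writing $\Pi_0=\mu^2P_0/\pi^2$ and $\Pi_\eta=\mu^2(P_T+\eta P_5)/\pi^2$, we arrive at
\begin{align}
P_0&=\frac13+\frac{1-3z^2}{12z}L+\frac{z^2}{6}W\,,&
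P_T&=-\frac1{12}+\frac{1+3z^2}{24z}L-\frac{z^2}{6}W\,,\nonumber\\
P_5&=\frac z4+\frac{1-z^2}{8}L\,,&
W&=\ln\frac{m_c^2}{4\mu^2(1-z^2)}+\frac53+h_c(z)\,. \label{Ps}
\end{align}
As a check, the coefficient of $\ln(1-z)$ vanishes at $z=1$ as $(1-z)^2$ in $P_0$ and as $(1-z)^3$ in $P_T-P_5$. These orders are dictated by the zeros of the corresponding terms in eq.~(\ref{channels}), and they confirm the relative sign of $P_5$.

For $|\omega|\ll q\ll\mu$, we must also keep the Landau damping of the transverse response, so that
\begin{equation}
\Pi_0=\frac{\mu^2}{2\pi^2}\,,\qquad \Pi_\eta=i\,\frac{\mu^2\omega}{8\pi q}+\eta\,\frac{\mu q}{4\pi^2}\,. \label{Pisoft}
\end{equation}
The last term is the equilibrium current of a chiral fermion along a magnetic field \cite{Vilenkin,MZ}. Here it provides the $d\to s$ transition with a chromomagnetic moment.

\section{Soft gluon exchange}

The flavor-changing vertex is joined to the quark $X$ by a gluon propagator. For $q\ll\mu$, this propagator must be resummed, as in the transport calculation of \cite{HP}. Its electric and magnetic parts are
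\begin{equation}
D_\text{E}=\frac1{q^2+\mE^2}\,,\qquad D_\text{M}=\frac{q}{q^3-ik^3}\,,\qquad k^3\equiv\frac\pi4\,\mE^2\,\omega\,. \label{props}
\end{equation}
The counting (\ref{counting}) gives $k=O(\delta)$. In this section we treat the transitions without a helicity flip.

All six species $X$ now carry the same current $(1,\bv')$, with $\bv'$ orthogonal to $\bq$. Energy conservation gives $\bv\cdot\bq=-\delta$ to leading order. Hence $S^\mu U_\mu=1-v_\perp\cos\varphi$ with $v_\perp^2=1-\delta^2/q^2$, and the electric and magnetic channels do not interfere. The singlet part of $M_0$ does not interfere with gluon exchange either.

\textbf{Electric sector:} Equations (\ref{V}), (\ref{jstatic}) and (\ref{Pisoft}) show that the mixing and the penguin loop contribute with the same sign:
\begin{equation}
M_\text{E}=G\,T^a\otimes T^a\bigg[2c_O\,\delta_{X,u_L}-\frac{c_S+c_O}{3}\,\frac{\mE^2}{q^2+\mE^2}\bigg]\,. \label{ME}
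\end{equation}
We square this amplitude, sum over $X$ and the colors, and subtract the tree-level term. The result is
\begin{align}
I_\text{E}&=\frac43(c_S+c_O)\int_\delta^\infty\!\dd q\,\bigg[\frac{(c_S+c_O)\,\mE^4}{(q^2+\mE^2)^2}-\frac{2c_O\,\mE^2}{q^2+\mE^2}\bigg]\nonumber\\
&=\frac\pi3\,(c_S+c_O)(c_S-3c_O)\,\mE+\frac43\,(c_O^2-c_S^2)\,\delta+O(\delta^3/\mE^2)\,. \label{IE}
\end{align}
This explains the appearance of a correction of order $g$. Screening changes the amplitude by a factor of order one for $q\lesssim\mE$, and since the measure in eq.~(\ref{master}) is flat, this region fills a fraction $\mE/\mu$ of phase space.

\textbf{Magnetic sector:} Combining eqs.~(\ref{jsoft}), (\ref{Pisoft}) and (\ref{props}), we find for each circular polarization
\begin{align}
M_\eta&=-\frac{Gv_\perp}{2}\,e^{i\eta\varphi}\,T^a\otimes T^a\,\big[2c_O\,\delta_{X,u_L}+B_\eta\big]\,,\nonumber\\
B_\eta&=\frac{1}{3(q^3-ik^3)}\bigg[c_O\Big(ik^3+\eta\,\frac{\mE^2q^2}{2\mu}\Big)+c_S\,\frac{4k^3q}{\pi\delta}\bigg]\,.
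\end{align}
The correction to $\sum|M|^2/G^2$ is $\frac12v_\perp^2\sum_\eta\big(4c_O\,\text{Re}B_\eta+6|B_\eta|^2\big)$. Terms odd in $\eta$ cancel in the sum, and terms odd in $\omega$ cancel in the average. We are left with
\begin{equation}
I_\text{M}=\frac13\bigg\langle\int_\delta^\infty\!\dd q\,\frac{1-\delta^2/q^2}{q^6+k^6}\bigg[c_O^2\,\frac{\mE^4q^4}{2\mu^2}-2c_O^2\,k^6+c_S^2\,\frac{32k^6q^2}{\pi^2\delta^2}\bigg]\bigg\rangle\,. \label{IM}
\end{equation}
The three terms come from the transition moment, from Landau damping, and from the energy dependence of the mixing angle. Each is of order $g^2\mu$.

\textbf{Identical quarks:} The processes $dd\to sd$ and $ds\to ss$ have a second amplitude, with momentum transfer $\bq'=\bp_4-\bp_1$, when the two identical quarks have equal helicity. Including the symmetry factor, each process contributes
\begin{equation}
\tfrac12|M(\bq)-M(\bq')|^2\;\to\;|M(\bq)|^2-\text{Re}\,M(\bq)M(\bq')^*\,.
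\end{equation}
The first term has already been counted. The second matters at order $g^2$ when $q\sim q'\sim\mE$, that is, when all four quarks are nearly collinear.

In both processes, momentum conservation implies
\begin{equation}
\bq\cdot\bq'=\tfrac12\,(p_1^2+p_2^2-p_3^2-p_4^2)=\tfrac12\,m_s^2\,. \label{qq}
\end{equation}
In the collinear region, we therefore have $q'^2=\mu^2\varphi^2+m_s^4/(4q^2)$, and the spinor overlaps multiply to unity. We first integrate over $\varphi$, and then substitute $t^2=\rho^2+q^2/\mE^2$ with $\rho\equiv m_s^2/(2\mE^2)$:
\begin{equation}
\int_0^\infty\!\dd q\int_{-\infty}^{\infty}\!\frac{\dd\varphi}{2\pi}\,\frac{\mE^4}{(q^2+\mE^2)(q'^2+\mE^2)}=\frac{\mE^2}{2\mu}\,\Phi(\rho)\,,\quad
\Phi(\rho)\equiv\int_\rho^\infty\!\frac{\dd t}{t^2+1-\rho^2}=\frac{\arccos\rho}{\sqrt{1-\rho^2}}\,. \label{Phi}
\end{equation}
With the color trace in eq.~(\ref{color}) and the amplitude (\ref{ME}), the two processes together give
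\begin{equation}
I_\text{ex}=\frac{2}{27}\,(c_S+c_O)^2\,\frac{\mE^2}{\mu}\,\Phi(\rho)\,. \label{Iex}
\end{equation}

\section{The remaining contributions at order $\alpha_s$}

To join the soft and hard regions, we use two elementary expansions. If $f(q)$ varies on the scale $\mu$ and is even and analytic near $q=0$, then
\begin{align}
\int_0^{2\mu}\!\frac{f\,\dd q}{q^2+\mE^2}&=\frac{\pi f(0)}{2\mE}+\fp_0^{2\mu}\frac{f\,\dd q}{q^2}+O\Big(\frac{f\mE}{\mu^2}\Big)\,,\nonumber\\
\int_0^{2\mu}\!\frac{q^2f\,\dd q}{(q^2+\mE^2)^2}&=\frac{\pi f(0)}{4\mE}+\fp_0^{2\mu}\frac{f\,\dd q}{q^2}+O\Big(\frac{f\mE}{\mu^2}\Big)\,. \label{match}
\end{align}
The finite part is defined by $\fp_0^1\dd z/z^2=-1$. Both formulas follow by subtracting $f(0)$ from $f$. The hard region thus contributes the finite part of the unscreened integral.

\textbf{Hard sector:} For $q\sim\mu$, we need the interference of the class II amplitude with $M_0$, so only $X=u_L$ contributes. The penguin loop rescales each of the three terms in eq.~(\ref{channels}), turning the octet amplitude into
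\begin{equation}
2c_OG\,T^a\otimes T^a\bigg[(1-z^2)\Big(1-\frac{\alpha_sP_0}{2\pi z^2}\Big)-\frac12\sum_\eta(1+\eta z)^2e^{i\eta\varphi}\Big(1+\frac{\alpha_s(P_T+\eta P_5)}{2\pi z^2}\Big)\bigg]\,.
\end{equation}
The term of order $\alpha_s$ in $\langle\sum|M|^2\rangle/G^2$ is $-(8\alpha_s/\pi)\,c_O^2\,F(z)$, where
\begin{align}
F(z)&=\frac1{z^2}\Big[(1-z^2)^2P_0-\tfrac12(1+6z^2+z^4)P_T-2z(1+z^2)P_5\Big]\nonumber\\
&=\frac3{8z^2}-\frac{11}{12}-\frac{z^2}8+\frac{3-41z^2+9z^4-3z^6}{48z^3}\,L+\frac{3+2z^2+3z^4}{12}\,W\,. \label{F}
\end{align}

For the mixing amplitude, both helicities of the $s$ quark must be kept. The factor $a$ in eq.~(\ref{M0}) cancels against the factor $1/a$ in eq.~(\ref{jstatic}), and the completeness of the spinors $\chi_3$ gives
\begin{equation}
\sum_\text{helicities}j^{0*}S^\mu=-\frac V\mu\,\chi_1^\dagger\bar\sigma^\mu\chi_1=-\frac V\mu\,(1,\bv)\,.
\end{equation}
The product $U^{0*}\,\bv\cdot\mathbf U$ averages to zero over $\varphi$. The interference term in $\langle\sum|M|^2\rangle/G^2$ is therefore
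\begin{equation}
-\frac{8c_O\,g^2V}{G\mu q^2}\,(1-z^2)=-\frac{4\alpha_s}{\pi}\,c_Sc_O\,\frac{1-z^2}{z^2}\,. \label{mixhard}
\end{equation}
Since $F\to1/(2z^2)$ at small $z$, the two interference terms add up to $-\frac83c_O(c_S+c_O)\mE^2/q^2$ in this limit. This agrees with the tail of the soft integrand in eq.~(\ref{IE}), as it must.

The integrals over $0<z<1$ follow from the Taylor series of the logarithms. For $n=0,1,2$,
\begin{gather}
\fp\frac{L\,\dd z}{z^3}=-1\,,\qquad\int\frac{L\,\dd z}{z}=\frac{\pi^2}4\,,\qquad\int zL\,\dd z=1\,,\qquad\int z^3L\,\dd z=\frac23\,,\nonumber\\
-\int z^{2n}\ln(1-z^2)\,\dd z=\frac{2}{2n+1}\bigg(\sum_{i=0}^n\frac1{2i+1}-\ln2\bigg)\,.
\end{gather}
The rational terms of eq.~(\ref{F}) then give $-4/3$, and the term with $L$ gives $1/12-41\pi^2/192$. The part of $W$ containing $\ln(1-z^2)$ gives $541/675-(32/45)\ln2$. Adding the rest of $W$, we obtain
\begin{align}
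J\equiv\fp_0^1F\,\dd z&=\frac{16}{45}\Big(\ln\frac{m_c^2}{\mu^2}+\bar h_c-4\ln2\Big)+\frac{389}{2700}-\frac{41\pi^2}{192}\,,\\
\bar h_c&\equiv\frac{15}{64}\int_0^1\!\dd z\,(3+2z^2+3z^4)\,h_c(z)=\frac{12\mu^2}{35m_c^2}-\frac{24\mu^4}{245m_c^4}+\dots \label{hbar}
\end{align}
Together with eq.~(\ref{mixhard}), the hard contribution reads
\begin{equation}
I_\text{hard}=\frac{16\alpha_s\mu}{\pi}\,\big(c_Sc_O-c_O^2J\big)\,. \label{Ihard}
\end{equation}
Its dependence on $\ln m_c$ corresponds to multiplying the octet operator by $1-(\alpha_s/12\pi)\ln(m_c^2/\mu^2)$, which reproduces the known one-loop penguin coefficients \cite{BBL}.

\textbf{Helicity flips:} It remains to square the enhanced amplitude for producing an $s$ quark of positive helicity. By eq.~(\ref{jstatic}), it is purely electric:
\begin{equation}
M_\text{flip}=-Y\,\frac{(\chi_3^\dagger\chi_1)(\chi_4^\dagger\chi_2)}{q^2+\mE^2}\;T^a\otimes T^a\,,\qquad Y\equiv\frac{2g^2V}{m_s}=\frac{2G\,c_S\,\mE^2\,\mu}{3m_s}\,.
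\end{equation}
The squared spinor factor is $z^2(1-z^2)$. Summing over the colors and the six species and using eq.~(\ref{match}), we find the direct term
\begin{equation}
12Y^2\int_0^{2\mu}\!\dd q\,\frac{z^2(1-z^2)}{(q^2+\mE^2)^2}=\frac{Y^2}{\mu^3}\bigg(\frac{3\pi\mu}{4\mE}-3+O(g)\bigg)\,. \label{flipdir}
\end{equation}

Exchange terms arise for $X=d$ with negative helicity and for $X=s$ with positive helicity. Each involves the trace of four helicity projectors $(1\pm\bs\cdot\hat\bp_i)/2$, ordered as $3,1,4,2$, with one sign opposite to the other three. For equal Fermi momenta, the cosines $x_{ij}=\hat\bp_i\cdot\hat\bp_j$ obey $x_{12}=x_{34}$, $x_{13}=x_{24}$, $x_{14}=x_{23}$ and $1+x_{12}=x_{13}+x_{14}$. The real part of either trace is then
\begin{equation}
\frac18\big(1+x_{12}^2-x_{13}^2-x_{14}^2\big)=\frac14(1-x_{13})(1-x_{14})=\frac{q^2q'^2}{16\mu^4}\,.
\end{equation}
This cancels both propagators, and each process contributes $\frac23Y^2\times2\mu/(16\mu^4)=Y^2/(12\mu^3)$.

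The strange mass could modify this result only in the collinear region. There, the traces for $dd\to sd$ and $ds\to ss$ reduce to $-\bq\cdot\bq'/(4\mu^2)$ and $+\bq\cdot\bq'/(4\mu^2)$. By eq.~(\ref{qq}), the two processes have the same kinematics, so these terms cancel. Altogether,
\begin{equation}
I_\text{flip}=c_S^2\,\bigg(\frac{\pi\mE^3}{3m_s^2}-\frac{34\,\mE^4}{27\mu m_s^2}\bigg)\,. \label{Iflip}
\end{equation}

\textbf{Size of the omitted terms:} The class II amplitudes are singular only at small gluon momentum. Table~\ref{regions} lists the resulting regions of phase space. In the regions of weight $1$ and $g^2$, we have kept all terms that contribute at order $g^2$. In the region of weight $g$, the corrections to the averaged integrand are of relative order $q^2/\mu^2$, $\delta/\mu$ or $T/\delta$, all of which are $O(g^2)$.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
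Region & Fraction of phase space & $M/G$, no flip & $M/G$, flip\\
\midrule
$q\sim\mu$ & $1$ & $g^2$ & $g$\\
$q\sim\mE$ & $g$ & $1$ & $1$\\
$q\sim\delta$ & $g^2$ & $1$ & $g$\\
$q\sim q'\sim\mE$ & $g^2$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\caption{The size of the class II amplitudes in the counting of eq.~(\ref{counting}).}
\label{regions}
\end{table}

According to the usual power counting of dense QCD \cite{Hong,SS}, each further loop costs a factor of $\alpha_s$, up to logarithms. Loop corrections to class II then start at order $g^3$. Three features of the present problem could upset this estimate, and we consider them in turn.

First, the mixing angle $V/\delta$ exceeds the vertex $V/\mu$ by a factor of $1/g^2$, so one must ensure that loops do not spoil the cancellation in eq.~(\ref{jmix}). At leading order in $1/\mu$, the Lagrangian of the negative-helicity $d$ and $s$ quarks near the Fermi surface is
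\begin{equation}
\psi^\dagger\bigg[iv\cdot D-\begin{pmatrix}0&V\\V&\delta\end{pmatrix}\bigg]\psi\,.
\end{equation}
A single constant flavor rotation diagonalizes it in an arbitrary gluon field. At every loop order, a flavor change caused by mixing therefore requires one of the mass-dependent corrections in $1/\mu$, just as it does at tree level.

Second, static magnetic gluons are not screened. A loop-induced magnetic vertex $\boldsymbol\Gamma\propto\bv$ that survived at small $q$ would thus be strongly enhanced. It is excluded by the Ward identity $\bq\cdot\boldsymbol\Gamma=0$, since $\bq\cdot\bv=-\delta\neq0$ on shell. Loops with momenta of order $\mE$ or larger can be expanded in $q$, and so they only generate couplings to the field strength. The lowest of these are dipole moments. They correct the transition moment in eq.~(\ref{Pisoft}) at relative order $\alpha_s$, or add a helicity-flipping moment of relative size $\alpha_s\mu/m_s\sim g$. Either changes $I_\text{M}$ only at relative order $g^2$. Vertex loops with momenta $Q\ll\mE$ are suppressed by $\alpha_sQ^2/\mE^2$, because their gluons are either screened or confined to frequencies $|\omega|\lesssim Q^3/\mE^2$.

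Third, eq.~(\ref{DI}) was derived for massless quarks. It is free of collinear singularities \cite{HLPRT}, and its soft gluons feel the strange mass only through $\delta/\mE\sim g$. The mass corrections to it are thus of order $g^3$ as well.

\section{The rate and the bulk viscosity}

We now insert the sum of eqs.~(\ref{IE}), (\ref{IM}), (\ref{Iex}), (\ref{Ihard}) and (\ref{Iflip}) into eq.~(\ref{master}), and set $c_S=1/3$ and $c_O=1$. In the regime (\ref{counting}), and up to logarithms in the remainder, the rate becomes
\begin{equation}
\lambda_1=\lambda_\text{tree}+\lambda_0\,\Big[\Delta_1+\Delta_\text{I}+\Delta_2+\Delta_\text{M}(T)+O(\alpha_s^{3/2})\Big]\,. \label{main}
\end{equation}
Here $\lambda_\text{tree}$ and $\Delta_\text{I}$ are the known terms of eqs.~(\ref{tree}) and (\ref{DI}). The new terms are
\begin{align}
\Delta_1&=-\frac{5\pi}{162}\,\frac{\mE}{\mu}\bigg(1-\frac{\mE^2}{32m_s^2}\bigg)\,,\label{D1}\\
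\Delta_2&=\frac{\alpha_s}{\pi}\bigg[\frac{205\pi^2}{2304}+\frac{16}{27}\ln2+\frac{511}{6480}+\frac{5\,\Phi(\rho)}{243}-\frac4{27}\Big(\ln\frac{m_c^2}{\mu^2}+\bar h_c\Big)\bigg]\nonumber\\
&\quad+\frac{5m_s^2}{324\mu^2}-\frac{85\,\mE^4}{23328\,\mu^2m_s^2}\,,\label{D2}\\
\Delta_\text{M}&=\frac{5\mE^4}{576\mu^2m_s^2}\,\big\langle f_4(\kappa)\big\rangle+\frac{5m_s^2}{576\mu^2}\,\Big\langle\kappa^6\Big[\frac{16}{9\pi^2}f_2(\kappa)-f_0(\kappa)\Big]\Big\rangle\,.\label{DM}
\end{align}
The functions $\Phi$ and $\bar h_c$ are given in eqs.~(\ref{Phi}) and (\ref{hbar}), the brackets denote the average over $\omega$ defined below eq.~(\ref{master}), and
\begin{equation}
f_n(\kappa)\equiv\int_1^\infty\!\dd u\,\frac{u^n-u^{n-2}}{u^6+\kappa^6}\,,\qquad \kappa^3\equiv\frac{\pi\mE^2|\omega|}{4\delta^3}\,.
\end{equation}
The term $\Delta_1$ is of order $\alpha_s^{1/2}$, while $\Delta_2$ and $\Delta_\text{M}$ are of order $\alpha_s$.

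\textbf{Temperature dependence:} The behavior of $\Delta_\text{M}$ is governed by the scale $k_T\equiv(\pi\mE^2T/4)^{1/3}$. For $k_T\ll\delta$, only $f_4(0)=2/3$ survives, and
\begin{equation}
\Delta_\text{M}\to\frac{5\mE^4}{864\,\mu^2m_s^2}\,.
\end{equation}
For $k_T\gg\delta$, we have $f_4\to\pi/(3\kappa)$, $f_2\to\pi/(6\kappa^3)$ and $f_0\to\pi/(3\kappa^5)$. The required moments are $\langle|\omega/T|^r\rangle=3\,\Gamma(3+r)\,\zeta_R(2+r)/\pi^2$, where $\zeta_R$ is the Riemann zeta function. The terms with $f_4$, $f_0$ and $f_2$ in eq.~(\ref{DM}) then approach, in this order,
\begin{equation}
0.00441\,\frac{\mE^4}{\mu^3k_T}\,,\qquad -0.0217\,\frac{k_T}{\mu}\,,\qquad 0.00359\,\frac{k_T^3}{\mu\delta^2}\,.
\end{equation}
Their contributions to $\lambda_1$ scale as $T^{5/3}$, $T^{7/3}$ and $T^3$, respectively.

\textbf{Size of the corrections:} As an illustration, we evaluate the formulas at $\mu=870$~MeV with $\alpha_s=0.3$, $m_s=95$~MeV and $m_c=1270$~MeV. Then $\mE\approx660$~MeV, $\delta\approx5$~MeV and $\bar h_c\approx0.14$, and the known correction is $\Delta_\text{I}\approx0.41$. The new terms are
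\begin{equation}
\Delta_1\approx-0.07+0.11\,,\qquad\Delta_2\approx0.12-0.10\,,
\end{equation}
where the second number in each pair comes from helicity flips. In addition, $\Delta_\text{M}$ changes from $0.16$ at the lowest temperatures to about $0.05$ at $T=50$~keV. The new terms thus add up to $0.22$ and $0.11$ in these two cases, or between a half and a quarter of $\Delta_\text{I}$. These values are only indicative, because $\mE/\mu$ is not small at this density. The near cancellation between the two orders of the flip term is a symptom of this.

In eq.~(\ref{zeta}), the height of the maximum of $\zeta$ does not depend on $\lambda_1$. The corrections instead raise $\zeta$ in proportion to $\lambda_1$ on the cold side of the peak and lower it in inverse proportion on the hot side. The peak itself, found in \cite{CruzRojas} to lie between 1 and 100~keV, moves to a lower temperature.

\textbf{Short-distance logarithms:} Our class II results hold for general $c_S$ and $c_O$. They can therefore be combined with the leading-logarithmic Wilson coefficients \cite{BBL}, which for four active flavors read
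\begin{equation}
c_S=\frac{2C_+-C_-}{3}\,,\qquad c_O=\frac{C_++C_-}{2}\,,\qquad C_+=C_-^{-1/2}=\bigg[\frac{\alpha_s(M_W)}{\alpha_s(2\mu)}\bigg]^{6/25}\,.
\end{equation}
The tree-level rate is then multiplied by $(2C_+^2+C_-^2)/3$, and eqs.~(\ref{IE}) and (\ref{Iflip}) give the full correction of order $g$ with all leading logarithms of $M_W$ resummed.

For $C_+\approx0.8$, one finds $c_O\approx1.2$ and $c_S\approx0$. The mixing terms are therefore very sensitive to this resummation, whereas the penguin terms merely grow by about 40\%. The sum of the new terms changes little, becoming $0.28$ and $0.13$ in the two cases above.

\section{Outlook}

We have shown that the QCD corrections to the nonleptonic rate of dense QM begin at order $\alpha_s^{1/2}$, and we have computed the terms that were missing through order $\alpha_s$. The result relies on the charged-current correction of \cite{HLPRT} and on the weak-coupling power counting of sec.~5, and it applies only to unpaired matter.

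Two extensions appear particularly useful. A next-to-leading logarithmic resummation in $M_W$ requires the class I diagrams in which a gluon connects the two charged currents. These vanish at fixed order but not for general Wilson coefficients, and we have not computed them. Furthermore, at the temperatures reached in NS mergers, the collisional width of the quarks becomes comparable to the splitting $\delta$. The mixing contribution, which grows as $T^3$, must then be obtained from a kinetic equation for the flavor density matrix.

\end{document}
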